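\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\con}{\mathfrak c}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The complemented subspace problem]
{The complemented subspace problem for $C(K)$-spaces:\\ A short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Plebanek and Salguero-Alarc\'on that a $1$-complemented subspace of a space $C(L)$ need not be isomorphic to any $C(K)$. The subspace is built from convergent sequences of rationals, so that every weak$^\ast$ closed norming subset of its dual ball contains three collinear points.
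\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$C$-space} we mean a real Banach space isomorphic to $C(K)$ for some compact Hausdorff space $K$. The following question goes back to Pe\l czy\'nski \cite[p.~210]{Pe60}.

\begin{problem}\label{csp}
Must a complemented subspace of a $C$-space be a $C$-space?
\end{problem}

The answer is positive for complemented subspaces of $c_0$ \cite{Pe60} and of $\ell_\infty$ \cite{Li67}, and for $1$-complemented subspaces of $C(L)$ with $L$ metrizable; see \cite[Section 5]{Ro03} for these and other partial results. Plebanek and Salguero-Alarc\'on \cite[Theorem 1.3]{PS23} showed that in general it is negative. In their theorem, stated below, $\theta^\circ\colon C(K)\to C(L)$ is the isometric embedding $g\mapsto g\circ\theta$.

\begin{theorem}\label{main}
There exist separable scattered compact spaces $K$ and $L$, both with empty third derivative, a continuous surjection $\theta\colon L\to K$ and a closed subspace $X\sub C(L)$ with the following properties:
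\begin{enumerate}[(i)]
\item $C(L)=\theta^\circ[C(K)]\oplus X$;
\item each of the two summands is $1$-complemented in $C(L)$;
\item $X$ is not a $C$-space.
\end{enumerate}
\end{theorem}

By a closer analysis of the same construction, de Hevia, Mart\'{\i}nez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} proved that the space of \cite{PS23} is not even isomorphic to a Banach lattice; see also the survey \cite{HT}.

Our purpose is to give a simpler, self-contained proof of Theorem \ref{main}. We keep the general plan of \cite{PS23}, which in turn builds on \cite{PS21}. The space $X$ consists of the odd functions on a doubled compactum defined by an almost disjoint family. One lists all the sequences of functionals that might come from a norming set, and spoils each of them by adding to $X$ a vector with values $-1,0,1$.

The difficulty with this plan is that vectors added later could repair a sequence that has already been spoiled. In \cite{PS23} this is prevented by a notion of separation for sets of measures, whose failure has to be preserved at all later steps by means of a version of a lemma of Haydon. We need no preservation argument. Our vectors are attached to points of $[0,1]$, and every bounded sequence of functionals has a subsequence converging on \emph{all possible} vectors attached to points outside some countable set (Lemma \ref{atoms}). So it is enough to stay away from that countable set afterwards. In the end the subsequence converges on all the generators of $X$ but one. Its cluster points are then collinear, and there are at least three of them, which cannot happen for Dirac measures.

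Almost disjoint families of convergent sequences of rationals are a classical device, usually credited to Sierpi\'nski. For earlier diagonal constructions of $C$-spaces from almost disjoint families, see Marciszewski \cite{Ma88} and Koszmider and Laustsen \cite{KL21}.

Theorem \ref{main} is proved, in ZFC, in Sections \ref{prel}--\ref{final}. In Section \ref{lattices} we observe that the construction also gives a space which is not isomorphic to a Banach lattice.

\section{Preliminaries}\label{prel}

\subsection{$C$-spaces}
Let $Y$ be a Banach space. A set $H\sub B_{Y^\ast}$ is \emph{norming} if there is $\delta>0$ such that $\sup_{\vf\in H}|\vf(y)|\ge\delta\|y\|$ for all $y\in Y$. We use only one property of $C$-spaces; compare \cite[Lemma 2.2]{PS21}.

\begin{lemma}\label{dirac}
If $Y$ is a $C$-space, then $B_{Y^\ast}$ contains a weak$^\ast$ closed norming set which is linearly independent.
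\end{lemma}

\begin{proof}
Let $T$ be an isomorphism of $Y$ onto $C(M)$ with $\|T\|\le1$, and put $H=\{T^\ast\delta_p\colon p\in M\}$. This set is a weak$^\ast$ continuous image of $M$, and $\sup_{\vf\in H}|\vf(y)|=\|Ty\|$. It is linearly independent because the Dirac measures are, and $T^\ast$ is injective.
\end{proof}

\subsection{Vectors and measures on the interval}
Throughout, $I=[0,1]$ and $Q=I\cap\mathbb Q$. The elements of $\ell_1(I)$ are regarded both as functions and as purely atomic measures on $I$. They act on $\ell_\infty(I)$ by
\[ \bil{\mu}{x}=\sum_{r\in I}\mu(r)x(r).\]
Each $\mu\in\ell_1(I)$ vanishes off a countable set, so $\ell_1(I)$ has cardinality $\con$.

\begin{definition}
Let $t\in I$ be irrational. A \emph{$t$-vector} is a function $x\colon I\to\{-1,0,1\}$ such that $x(t)=1$ and the set $\{r\neq t\colon x(r)\neq0\}$ is the range of a sequence of rationals converging to $t$.
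\end{definition}

\section{The framework}\label{framework}

Suppose that $S\sub I\sm Q$ and that a $t$-vector $x_t$ is given for every $t\in S$. For $q\in Q$ let $x_q=\chi_{\{q\}}$. Put $D=Q\cup S$ and
\begin{equation}\label{Y}
Y=\overline{\operatorname{span}}\,\{x_r\colon r\in D\}\sub\ell_\infty(I).
\end{equation}
The vectors $x_r$, $r\in D$, will be called the \emph{generators} of $Y$. The next result is the doubling construction of \cite[Section 3]{PS23} in our notation.

\begin{proposition}\label{double}
Let $Y$ be as in \eqref{Y}.
\begin{enumerate}[(a)]
\item There are $K$, $L$, $\theta$ and $X$ satisfying all the assertions of Theorem \ref{main}, except possibly (iii), such that $X$ is linearly isometric to $Y$.
\item Every $\vf\in B_{Y^\ast}$ is of the form $\bil{\mu}{\cdot}$ for some $\mu$ in the unit ball of $\ell_1(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\in D$ and $\eps=\pm1$ put
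\[ A_r=\{s\in I\colon x_r(s)\ne0\},\qquad B_r^\eps=\{(s,\eps x_r(s))\colon s\in A_r\}.\]
We topologize $D$ and $D\times\{-1,1\}$ as follows: the basic neighbourhoods of $r$, respectively of $(r,\eps)$, are the cofinite subsets of $A_r$, respectively of $B_r^\eps$, containing that point. For $r\ne s$ the set $A_r\cap A_s$ is a finite subset of $Q$, and $B_r^1\cap B_r^{-1}=\emptyset$. Hence both spaces are Hausdorff and the sets $A_r$, $B_r^\eps$ are compact and open. Let
\[ K=D\cup\{\infty\},\qquad L=(D\times\{-1,1\})\cup\{\infty\}\]
be the one-point compactifications. In each of them the points over $Q$ are isolated and form, together with $\infty$, a countable dense set, while the second derivative is contained in $\{\infty\}$. So $K$ and $L$ are separable and scattered, with empty third derivative.

Define $\theta\colon L\to K$ and $\sigma\colon L\to L$ by $\theta(r,\eps)=r$ and $\sigma(r,\eps)=(r,-\eps)$, both maps sending $\infty$ to $\infty$. They are continuous, since $\theta^{-1}[A_r]=B_r^1\cup B_r^{-1}$ and $\sigma^{-1}[B_r^\eps]=B_r^{-\eps}$, and the sets $A_r$ (respectively $B_r^\eps$) with their complements form a subbase. Thus $\theta$ is a quotient map whose fibres are the orbits of $\sigma$, and so
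\[ \theta^\circ[C(K)]=\{f\in C(L)\colon f\circ\sigma=f\}.\]
Put $X=\{f\in C(L)\colon f\circ\sigma=-f\}$. The complementary norm-one projections $f\mapsto\frac12(f\pm f\circ\sigma)$ give (i) and (ii).

Functions in $X$ vanish at $\infty$, so we get an isometric embedding $J\colon X\to\ell_\infty(I)$ by setting $Jf(r)=f(r,1)$ for $r\in D$ and $Jf(r)=0$ otherwise. The constant $1$ and the functions $\chi_{B_r^\eps}$ span a subalgebra of $C(L)$ which separates points, and is therefore dense. Projecting onto $X$, we see that the functions $\chi_{B_r^1}-\chi_{B_r^{-1}}$ span a dense subspace of $X$. Their images under $J$ are the generators $x_r$. Hence $J[X]=Y$, and (a) is proved.

For (b), extend $\vf\circ J$ to a Radon measure $\nu$ on $L$ of norm at most $1$. The space $L$ is a union of three discrete Borel subspaces, so $\nu$ is concentrated on a countable set by inner regularity. Take $\mu(r)=\nu(\{(r,1)\})-\nu(\{(r,-1)\})$ for $r\in D$, and $\mu(r)=0$ otherwise.
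\end{proof}

\section{Convergence versus oscillation}\label{measures}

The first lemma of this section will protect each step of the construction from all the later ones.

\begin{lemma}\label{atoms}
Every bounded sequence in $\ell_1(I)$ has a pointwise convergent subsequence $(\nu_n)_n$ with the following property: there is a countable set $F\sub I$ such that $\bil{\nu_n}{x}$ converges whenever $x$ is a $u$-vector with $u\notin F$.
\end{lemma}

\begin{proof}
All the terms vanish off a single countable set, and bounded sets in $C(I)^\ast$ are relatively weak$^\ast$ sequentially compact. So there is a pointwise convergent subsequence $(\nu_n)_n$ such that the variations $|\nu_n|$ converge weak$^\ast$ in $C(I)^\ast$ to a finite positive measure $m$. Let $F$ be the countable set $\{u\in I\colon m(\{u\})>0\}$.

Let $x$ be a $u$-vector with $u\notin F$, and let $\eta>0$. Choose a continuous function $g\colon I\to[0,1]$, equal to $1$ on a neighbourhood $U$ of $u$, such that $\int g\,{\rm d}m<\eta$. For large $n$ we have
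\[ |\bil{\nu_n}{x\chi_U}|\le\bil{|\nu_n|}{g}<\eta.\]
On the other hand, $x\chi_{I\sm U}$ has finite support, so $\bil{\nu_n}{x\chi_{I\sm U}}$ converges. As $\eta$ was arbitrary, the sequence $\bil{\nu_n}{x}$ is Cauchy.
\end{proof}

The second lemma, a standard gliding hump argument, supplies the new generators.

\begin{lemma}\label{hump}
Let $(q_n)_{n\ge1}$ be a sequence of distinct points of $Q$ converging to an irrational $t$. Let $(\nu_n)_{n\ge1}$ be a bounded sequence in $\ell_1(I)$ converging pointwise to $\nu$, and suppose that $\nu_n(q_n)\to c$. Then there is a $t$-vector $x$ such that $a-c$, $a$ and $a+c$ are cluster points of $\bil{\nu_n}{x}$, where $a=\bil{\nu}{x}$.
\end{lemma}

\begin{proof}
By Fatou's lemma $\nu\in\ell_1(I)$. Put $\lambda_n=\nu_n-\nu$; then $\lambda_n(q_n)\to c$. Moreover, $\lambda_n(q_k)\to0$ when either index is fixed and the other tends to infinity. Passing to a subsequence of the pairs $(q_n,\nu_n)$, chosen recursively, we may therefore assume that $|\lambda_n(q_k)|\le2^{-\max(n,k)}$ whenever $n\ne k$. Then
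\[ \sum_{k\ne n}|\lambda_n(q_k)|\le n2^{-n}\longrightarrow0.\]
Let $x(q_n)$ be the element of $\{-1,0,1\}$ congruent to $n$ modulo $3$, let $x(t)=1$, and let $x$ vanish elsewhere. Then $x$ is a $t$-vector and
\[ \bil{\nu_n}{x}=a+\lambda_n(t)+\sum_k\lambda_n(q_k)x(q_k)=a+c\,x(q_n)+o(1).\qedhere\]
\end{proof}

\section{The final construction}\label{final}

Adapting a term from \cite{PS23}, call a family $(\mu_q)_{q\in Q}$ in the unit ball of $\ell_1(I)$ \emph{admissible} if $\inf_{q\in Q}|\mu_q(q)|>0$. There are $\con$ such families; we list them as $(\mu_q^\alpha)_{q\in Q}$, $\alpha<\con$.

By recursion on $\alpha<\con$ we choose an irrational $t_\alpha\in I$, a $t_\alpha$-vector $x_{t_\alpha}$, a countable set $F_\alpha\sub I$ and a pointwise convergent sequence $(\nu_n^\alpha)_n$ of elements of $\{\mu_q^\alpha\colon q\in Q\}$, so that:
\begin{enumerate}[(1)]
\item $t_\alpha\in F_\alpha\sm\bigcup_{\beta<\alpha}F_\beta$;
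\item $\bil{\nu_n^\alpha}{x}$ converges whenever $x$ is a $u$-vector with $u\notin F_\alpha$;
\item $\bil{\nu_n^\alpha}{x_{t_\beta}}$ converges for every $\beta<\alpha$;
\item $\bil{\nu_n^\alpha}{x_{t_\alpha}}$ has cluster points $a-c$, $a$, $a+c$ for some $a$ and some $c\ne0$.
\end{enumerate}
Note that (1) makes the points $t_\alpha$ pairwise distinct.

At step $\alpha$, the set $\bigcup_{\beta<\alpha}F_\beta$ has cardinality at most $\max(|\alpha|,\aleph_0)<\con$, so we can pick an irrational $t_\alpha\in I$ outside it. Take distinct $q_n\in Q$ converging to $t_\alpha$ and put $\nu_n^\alpha=\mu^\alpha_{q_n}$. After passing to a subsequence, $\nu_n^\alpha(q_n)$ tends to some $c\ne0$, and the conclusion of Lemma \ref{atoms} holds with some countable set $F$. Then $F_\alpha=F\cup\{t_\alpha\}$ satisfies (1) and (2). The convergence in (3) already holds unless $t_\beta\in F$. This leaves only countably many $\beta$, so a further diagonal subsequence satisfies (3). Finally, Lemma \ref{hump} gives a $t_\alpha$-vector $x_{t_\alpha}$ satisfying (4). This completes the recursion.

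Let $S=\{t_\alpha\colon\alpha<\con\}$ and let $Y$ be the space defined by \eqref{Y}.

\begin{proposition}\label{three}
Every weak$^\ast$ closed norming set $H\sub B_{Y^\ast}$ contains three distinct functionals $\vf_{-1},\vf_0,\vf_1$ such that $\vf_{-1}+\vf_1=2\vf_0$.
\end{proposition}

\begin{proof}
As $H$ is norming, there are $\psi_q\in H$, $q\in Q$, with $\inf_q|\psi_q(x_q)|>0$. By Proposition \ref{double}(b) they are represented by an admissible family, say $(\mu_q^\alpha)_{q\in Q}$. Thus every $\nu_n^\alpha$, as a functional on $Y$, belongs to $H$.

The sequence $(\nu_n^\alpha)_n$ converges on every generator other than $x_{t_\alpha}$. Indeed, for $x_q$ with $q\in Q$ this is pointwise convergence; for $x_{t_\beta}$ with $\beta<\alpha$ it is (3); and for $\beta>\alpha$ it follows from (2), since $t_\beta\notin F_\alpha$ by (1).

By (4), for each $i\in\{-1,0,1\}$ there is a subsequence along which $\bil{\nu_n^\alpha}{x_{t_\alpha}}\to a+ic$. This subsequence is bounded and converges on all the generators, so it has a weak$^\ast$ limit $\vf_i\in H$. We have $\vf_i(x_{t_\alpha})=a+ic$, and the three functionals agree on every other generator. Hence they are distinct and $\vf_{-1}+\vf_1=2\vf_0$.
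\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{three} and Lemma \ref{dirac}, $Y$ is not a $C$-space. Proposition \ref{double}(a) now provides the required $K$, $L$, $\theta$ and $X$.
\end{proof}

\section{An application to Banach lattices}\label{lattices}

The same three functionals recover the negative solution of the complemented subspace problem for real Banach lattices, due to \cite{HMST}. As in that paper, we start from two known facts. A complemented subspace of $C(L)$ is an $\mathcal L_\infty$-space \cite[Theorem 3.2]{LR69}, and a Banach lattice which is an $\mathcal L_\infty$-space is lattice isomorphic to a closed sublattice of $C(M)$ for some compact $M$ \cite[Corollary 2.2]{HMST}.

Let us additionally require, at each step of the recursion, that $\mu_q^\alpha(t_\alpha)=0$ for all $q\in Q$. This excludes only countably many more values of $t_\alpha$.

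\begin{theorem}
With this choice of the points $t_\alpha$, the space $Y$ is not isomorphic to a Banach lattice.
\end{theorem}

\begin{proof}
Otherwise, by the facts just quoted, there is an isomorphism $T$ of $Y$ onto a sublattice of some $C(M)$, with $\|T\|\le1$. The set $H=\{T^\ast\delta_p\colon p\in M\}$ is weak$^\ast$ closed and norming, and for every $y\in Y$ there is $y'\in Y$ such that $\vf(y')=|\vf(y)|$ for all $\vf\in H$.

Take $\alpha$ and $\vf_{-1},\vf_0,\vf_1\in H$ as in the proof of Proposition \ref{three}. Evaluating $\vf_{-1}+\vf_1=2\vf_0$ at $y'$ gives
\[ |\vf_{-1}(y)|+|\vf_1(y)|=2|\vf_0(y)|\quad\text{for all } y\in Y.\]
Hence $\ker\vf_0\sub\ker\vf_1$, so $\vf_1=s\vf_0$ for a scalar $s$, and $s\neq1$ because $\vf_1\ne\vf_0$.

Let $\nu$ be the pointwise limit of $(\nu_n^\alpha)_n$. For $q\in Q$ we have $\vf_1(x_q)=\vf_0(x_q)=\nu(q)$, which forces $\nu(q)=0$. Also $\nu(t_\alpha)=0$, by the choice of $t_\alpha$. So the number $a=\bil{\nu}{x_{t_\alpha}}$ given by Lemma \ref{hump} is zero. Thus $\vf_0(x_{t_\alpha})=0$ while $\vf_1(x_{t_\alpha})=c\ne0$, contrary to $\vf_1=s\vf_0$.
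\end{proof}

\end{document}
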